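\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tmd}{tmd}

\title{Counting 5-isogenies by the hyperbola method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short elementary proof of the three-term asymptotic formula of
  Arango-Pi\~neros, Han, Padurariu, and Park for the number of $5$-isogenies of
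  elliptic curves over $\Q$ of naive height at most $H$. The proof yields a
  power-saving error term and corrects the leading constant. Its main step is a
  lattice point count for pairs of Gaussian integers.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup: isogenies ordered by height}
Each elliptic curve $E/\Q$ has exactly one \emph{minimal} equation
$y^2=x^3+Ax+B$, meaning that $A,B\in\Z$ and that $p^4\nmid A$ or $p^6\nmid B$
for every prime $p$. Its \emph{naive height} is $\Ht(E):=\max(4|A|^3,27B^2)$.
By a \emph{$5$-isogeny} we mean a pair $(E,C)$, where $C\subset E(\Qbar)$ is a
Galois-stable subgroup of order $5$. Write $\EE_5$ for the set of such pairs up
to isomorphism over $\Q$. We study the counting function
\[
  N_5(H):=\#\{[E,C]\in\EE_5:\Ht(E)\le H\}.
\]

\subsection{Results}
Among the modular curves $X_0(m)$ of genus zero, $X_0(5)$ was the last for which
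this count was carried out. Boggess--Sankar \cite{BS} found the order of growth
$H^{1/6}(\log H)^2$. Molnar--Voight \cite{MV} treated $m=7$, and Molnar
\cite{Molnar} extended their method to the remaining levels other than $5$.
Finally, Arango-Pi\~neros--Han--Padurariu--Park \cite[Theorem 1.1]{AHPP}
obtained a formula for $N_5(H)$ with three main terms and error
$O(H^{1/6}(\log H)^{-c})$, for some $c\in(0,1)$. Darda--Han \cite{DH} have since
used it to verify the stacky Batyrev--Manin conjecture at level $5$.

We give a new proof of that formula, with a smaller error term. As in
\cite{AHPP}, put
\[
  g_1:=\frac{48}{\pi^4}\prod_{p\equiv1\bmod4}\Bigl(1-\frac4{(p+1)^2}\Bigr),
  \qquad
  V_5:=\frac12\int_0^{2\pi}\sqrt{\omega_5(\vartheta)}\dd\vartheta,
\]
where
\[
  \omega_5(\vartheta):=\tfrac1{12}\max\bigl\{
  \tfrac12|123\cos\vartheta+114\sin\vartheta+125|^3,\
  |2502\cos\vartheta+261\sin\vartheta+2500|^2\bigr\}^{-1/3}.
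\]

\begin{theorem}\label{thm:main}
  For $H\ge2$ we have
  \[
    N_5(H)=C_5H^{1/6}(\log H)^2+C_5'H^{1/6}\log H+C_5''H^{1/6}
    +O(H^{2/15}\log H).
  \]
  The real constants $C_5,C_5',C_5''$ are explicitly computable from
  \eqref{eq:constants}, and
  \[
    C_5=\frac{11}{96\pi}\cdot V_5\cdot g_1.
  \]
\end{theorem}

The numerical values of $V_5$ and $g_1$ reported in \cite{AHPP}, computed by
Languasco--Moree and by Charlton, give $C_5\approx0.001475727$.

\begin{remark}[The constant]
  The arXiv version of \cite{AHPP}, which is the one we cite throughout, has
  $41/1536$ where we have $11/96=176/1536$. That value is incorrect, so what we
  prove is \cite[Theorem 1.1]{AHPP} with its leading constant corrected.
  Remark~\ref{rem:discrepancy} accounts for the ratio $176/41$ exactly.
\end{remark}

\begin{remark}[The error term]
  Since $2/15<1/6$, our error term implies the one in \cite{AHPP} for every
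  $c$. We do not reach the bound $O_\varepsilon(H^{1/12+\varepsilon})$
  conjectured there.
\end{remark}

\subsection{Sketch of the proof}
The proof in \cite{AHPP} identifies the moduli stack with a generalized Fermat
curve by a computer calculation, and sorts the points into $32$ classes
according to their behavior at $2$ and $5$. It then uses Fourier expansion,
Perron's formula, and Kubilius's theorem on Gaussian primes in sectors. We need
none of these. Apart from textbook facts, our only input is Klein's
parametrization of $X_0(5)$. There are four steps.

\begin{enumerate}
\item In Section~\ref{sec:param}, we index $5$-isogenies up to quadratic twist
  by primitive Gaussian integers $z$. If $z=\alpha\beta^2$ with $\alpha$
  squarefree then, apart from one adjustment at $5$, the sixth root of the
  height of the smallest twist is $|\alpha\beta|^2\rho(\arg\alpha+2\arg\beta)$
  for a fixed function $\rho$.
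\item In Section~\ref{sec:pairs}, we count all pairs $(\alpha,\beta)$ ordered by
  this quantity. Once the smaller of $\alpha,\beta$ is fixed, the larger runs
  over the lattice points of a plane region. The argument of the smaller one
  only rotates this region, and so does not affect its area. This observation
  replaces the equidistribution theory.
\item In Section~\ref{sec:twist}, one identity between Euler products restores
  the conditions on $(\alpha,\beta)$ and makes the adjustment at $5$.
\item In Section~\ref{sec:proof}, we sum over quadratic twists and evaluate
  $C_5$.
\end{enumerate}

Several ideas are borrowed. The twist minimality defect, and the plan of first
counting up to twist, are due to Molnar--Voight \cite{MV}. Molnar
\cite[\S1.3]{Molnar} pointed out that a count up to twist with a power saving
was the missing ingredient at level $5$. The use of $\Z[i]$ comes from
\cite{AHPP}, and step (3) is a version of the Euler product factorization in
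\cite[\S3]{AHPP} that keeps track of arguments. Step (2) combines Dirichlet's
hyperbola method with the principle of Lipschitz. Splitting off a square factor
is a familiar device for lines with stacky points of order two; see \cite{NX},
and also \cite[\S4.6]{ESZB}, which reports work of Yin on the case of two
conjugate stacky points.

\section{Parametrizing 5-isogenies by Gaussian integers}\label{sec:param}

\subsection{The parametrization}
We use the following classical description of the coarse moduli space $Y_0(5)$.
\emph{There is a Galois-equivariant bijection $(E,C)\mapsto t(E,C)$ from the
$\Qbar$-isomorphism classes of elliptic curves over $\Qbar$ with a subgroup of
order $5$ onto $\Qbar^\times$, and}
\begin{equation}\label{eq:klein}
  j(E)=\frac{(t^2+10t+5)^3}{t},\qquad t=t(E,C).
\end{equation}
See \cite{Klein} or \cite[\S\S2--3]{Maier} for the formula, and \cite{DR} for
the moduli interpretation over $\Q$.

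The two elliptic points are $t=-11\pm2i$, which suggests the substitution
$t=2u/v-11$. For $z=u+iv\in\C$, define
\begin{gather*}
  Q:=u^2+v^2,\qquad F:=u^2-6uv+4v^2,\qquad G:=u^2-9uv+19v^2,\\
  A:=-3QF,\qquad B:=2Q^2G,\qquad h(z):=\max(4|A|^3,27B^2)^{1/6}.
\end{gather*}
Expanding gives
\begin{equation}\label{eq:identities}
  F^3-QG^2=27v^5(2u-11v),\qquad F-G=3v(u-5v),\qquad F-Q=3v(v-2u).
\end{equation}
We have $F=u^2$ when $v=0$, and $F=-v^2$ when $u=5v$. So $F$ and $G$ have no
common zero $z\neq0$. Hence
\[
  h(re^{i\theta})=r^2\rho(\theta),
\]
where $\rho$ is positive and $2\pi$-periodic. As the sixth root of a positive
periodic Lipschitz function, $\rho$ is Lipschitz.

Call $z=u+iv\in\Z[i]$ \emph{primitive} if $\gcd(u,v)=1$, and \emph{admissible}
if moreover $z\ne\pm1,\pm(11+2i)$. For primitive $z$, the \emph{twist minimality
defect} $\tmd(z)$ is the largest integer $m$ with $m^2\mid A$ and $m^3\mid B$.
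We set
\[
  \hat z:=z/\sqrt{\tmd(z)}.
\]
Then $h(\hat z)^6=h(z)^6/\tmd(z)^6$ is a positive integer, so $h(\hat z)\ge1$.

\begin{lemma}\label{lem:param}
  The set $\EE_5$ is in bijection with the set of pairs $(\pm z,d)$, where $z$
  is admissible and $d$ is a squarefree integer of either sign. Under this
  bijection, $\Ht(E)^{1/6}=|d|\,h(\hat z)$.
\end{lemma}

\begin{proof}
  The formula $t=2u/v-11$ matches the admissible $\pm z$ with the elements
  $t\in\Q^\times$. Every $[E,C]\in\EE_5$ has $t(E,C)\in\Q^\times$, so it is
  enough to list the classes with a given $t$.

  The forms $F$ and $G$ have nonsquare discriminants $20$ and $5$, so $AB\ne0$.
  By \eqref{eq:identities} and the relation $t^2+10t+5=4F/v^2$, the curve
  $y^2=x^3+Ax+B$ is nonsingular with $j$-invariant
  \[
    \frac{1728F^3}{F^3-QG^2}=\frac{(t^2+10t+5)^3}{t},
  \]
  and this is neither $0$ nor $1728$. Put $A_0=A/\tmd(z)^2$ and
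  $B_0=B/\tmd(z)^3$. The elliptic curves over $\Q$ with this $j$-invariant are
  then the quadratic twists
  \[
    E_d\colon y^2=x^3+d^2A_0x+d^3B_0\qquad(d\text{ squarefree}),
  \]
  which are pairwise nonisomorphic over $\Q$ \cite[X.5.4]{Silverman}. By
  \eqref{eq:klein}, each $E_d$ has a subgroup $C$ with $t(E_d,C)=t$. This
  subgroup is unique, because the only automorphisms of $E_d$ over $\Qbar$ are
  $\pm1$. As $t$ is rational, uniqueness forces $C$ to be Galois stable. This
  gives the bijection.

  The equation of $E_d$ is minimal. Indeed, $p^4\mid d^2A_0$ and
  $p^6\mid d^3B_0$ would imply $p^2\mid A_0$ and $p^3\mid B_0$, against the
  definition of $\tmd(z)$. Thus $\Ht(E_d)=d^6h(\hat z)^6$.
\end{proof}

\subsection{The twist minimality defect}

\begin{lemma}\label{lem:defect}
  Let $z$ be primitive, let $p$ be a prime, and put $k=\ord_pQ$. Then
  \[
    \ord_p\tmd(z)=
    \begin{cases}
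      (k+1)/2,&\text{if $p=5$, $(2-i)\mid z$, and $k\ge3$ is odd,}\\
      \lfloor k/2\rfloor,&\text{otherwise.}
    \end{cases}
  \]
\end{lemma}

\begin{proof}
  The left side is
  $\min(\lfloor\frac12\ord_pA\rfloor,\lfloor\frac13\ord_pB\rfloor)$. From
  $F=(u-3v)^2-5v^2$ we see that $5\mid F$ if and only if $(2-i)\mid z$, and that
  in this case $\ord_5F=1$.

  If $p\nmid3F$, then $\ord_pA=k$ and $\ord_pB\ge2k$, so the minimum is
  $\lfloor k/2\rfloor$. If $p=3$, then $F\equiv Q\not\equiv0\pmod3$, so $k=0$
  and $\ord_3A=1$, and the minimum is $0$.

  Now let $p\mid F$ with $p\ne3$. Then $p\nmid v$ and $p\nmid u-5v$, so
  $p\nmid G$ by \eqref{eq:identities}. If $k=0$, then $\ord_pB\le1$ and the
  minimum is $0$. If $k>0$, then \eqref{eq:identities} gives
  $v\equiv2u\pmod p$, so $0\equiv Q\equiv5u^2\pmod p$ and $p=5$. The minimum is
  then $\min(\lfloor(k+1)/2\rfloor,\lfloor2k/3\rfloor)$. This equals $0$ for
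  $k=1$, and $\lfloor(k+1)/2\rfloor$ for $k\ge2$.
\end{proof}

\section{Counting pairs of Gaussian integers}\label{sec:pairs}

We use the principle of Lipschitz in the following form. If the boundary of a
bounded plane region is covered by two curves of length at most $L$, then the
number of Gaussian integers in the region is its area plus $O(L+1)$. Indeed,
only $O(L+1)$ of the unit squares centered at Gaussian integers meet the
boundary. In particular,
\[
  R(y):=\#\{\alpha\in\Z[i]:0<|\alpha|^2\le y\}=\pi y+O(\sqrt y)\qquad(y>0).
\]
Define the constants
\[
  \kappa:=\frac\pi2+\int_1^\infty\frac{R(y)-\pi y}{y^2}\dd y,\qquad
  V:=\frac12\int_0^{2\pi}\frac{\dd\theta}{\rho(\theta)},\qquad
  V':=\int_0^{2\pi}\frac{\kappa-\frac\pi2\log\rho(\theta)}{\rho(\theta)}\dd\theta.
\]

\begin{lemma}[Main counting lemma]\label{lem:pairs}
  For $\xi\in\C^\times$ and $X>0$, let $M_\xi(X)$ be the number of pairs
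  $(\alpha,\beta)$ of nonzero Gaussian integers with
  $h(\xi\alpha\beta^2/|\beta|)\le X$. Then
  \[
    M_\xi(X)=\frac X{|\xi|^2}\Bigl(\pi V\log\frac X{|\xi|^2}+V'\Bigr)
    +O\Bigl(\frac{X^{3/4}}{|\xi|^{3/2}}\Bigr),
  \]
  with an absolute implied constant.
\end{lemma}

\begin{proof}
  Since $h$ is homogeneous of degree $2$, we may assume that $\xi=e^{i\phi}$.
  The condition on the pair becomes
  \[
    |\alpha|^2|\beta|^2\rho(\phi+\arg\alpha+2\arg\beta)\le X.
  \]
  We count the pairs with $|\beta|\le|\alpha|$ by fixing $\beta$, and those with
  $|\alpha|<|\beta|$ by fixing $\alpha$. If the fixed variable has norm $n$,
  then the other runs over the Gaussian integers in a region
  \[
    \Bigl\{re^{i\theta}:n\le r^2\le\frac X{n\,\rho(\psi+\ell\theta)}\Bigr\}
  \]
  for some $\psi\in\R$. Here $\ell=1$ in the first case. In the second case
  $\ell=2$ and the left inequality is strict. Write $y_+=\max(y,0)$. By the
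  periodicity of $\rho$, the area of this region is
  \[
    \frac12\int_0^{2\pi}\Bigl(\frac X{n\,\rho(\theta)}-n\Bigr)_+\dd\theta,
  \]
  \emph{whatever the values of $\psi$ and $\ell$.}

  The region is empty unless $n\le c\sqrt X$, where $c=(\min\rho)^{-1/2}$. In
  that range we have $1\le\sqrt n\ll\sqrt{X/n}$. As $\rho$ is positive and
  Lipschitz, the boundary is covered by two curves of length $O(\sqrt{X/n})$.
  Replacing each lattice point count by the area therefore makes a total error
  \[
    \ll\sum_{0<|\alpha|^2\le c\sqrt X}\frac{\sqrt X}{|\alpha|}\ll X^{3/4}.
  \]
  Adding the two cases, we obtain
  \begin{equation}\label{eq:M}
    M_\xi(X)=\int_0^{2\pi}\Lambda\Bigl(\frac X{\rho(\theta)}\Bigr)\dd\theta
    +O(X^{3/4}),\qquad
    \Lambda(x):=\sum_{\alpha\ne0}\Bigl(\frac x{|\alpha|^2}-|\alpha|^2\Bigr)_+.
  \end{equation}
  Since $x/n-n=\int_n^{\sqrt x}(x/y^2+1)\dd y$, for $x\ge1$ we have
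  \[
    \Lambda(x)=\int_1^{\sqrt x}R(y)\Bigl(\frac x{y^2}+1\Bigr)\dd y
    =\frac\pi2x\log x+\kappa x+O(x^{3/4}).
  \]
  The final estimate also holds for $0<x<1$, where $\Lambda(x)=0$. Substituting
  it into \eqref{eq:M} proves the lemma.
\end{proof}

\section{Counting 5-isogenies up to twist}\label{sec:twist}

Let $T(X)$ be the number of admissible $z$, up to sign, with $h(\hat z)\le X$.

\begin{theorem}\label{thm:twist}
  With the constants $\tau_1,\tau_0$ of \eqref{eq:tau}, we have
  \[
    T(X)=\tau_1X\log X+\tau_0X+O(X^{3/4})\qquad(X\ge1).
  \]
\end{theorem}

To deduce this from Lemma~\ref{lem:pairs}, we use formal Dirichlet series that
record arguments as well as norms. These are the sums $\sum c(\xi)[\xi]$, indexed
by complex numbers with $|\xi|\ge1$, that have integer coefficients and finitely
many nonzero terms in each disc. They form a commutative ring under the rule
$[\xi][\xi']=[\xi\xi']$, and $1-[\xi]$ is invertible when $|\xi|>1$. In every
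Euler product below, a factor belonging to the prime $p$ is $1$ plus terms with
$|\xi|^2\ge p$, so the product is well defined. The two series to be compared are
\[
  Z:=\sum_{z\text{ primitive}}[\hat z],\qquad
  W:=\sum_{\alpha,\beta\in\Z[i]\setminus\{0\}}\bigl[\alpha\beta^2/|\beta|\bigr].
\]

\begin{lemma}\label{lem:euler}
  We have $4Z=KW$ for a series $K=\sum c(\xi)[\xi]$ with
  $\sum|c(\xi)|\,|\xi|^{-3/2}<\infty$. For $s\ge3/4$, the function
  $K(s):=\sum c(\xi)|\xi|^{-2s}$ equals $\prod_pK_p(s)$, where, with $x=p^{-s}$,
  \begin{equation}\label{eq:Kp}
    K_p(s)=
    \begin{cases}
      (1+x)(1-x)^2,&p=2,\\
      (1-x^2)^2,&p\equiv3\bmod4,\\
      (1+3x)(1-x)^3,&p\equiv1\bmod4,\ p\ne5,\\
      (1+4x-x^2)(1-x)^3,&p=5.
    \end{cases}
  \end{equation}
\end{lemma}

\begin{proof}
  Choose a generator $\varpi$ of each nonzero prime ideal of $\Z[i]$, one of
  them being $2-i$. Put
  \[
    a_\varpi=[\varpi],\qquad b_\varpi=\bigl[\varpi^2/|\varpi|\bigr],\qquad
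    U=[1]+[i]+[-1]+[-i].
  \]
  As $(\epsilon,\eta)$ runs over the $16$ pairs of units, $\epsilon\eta^2$ takes
  each unit value four times. So unique factorization gives
  \[
    W=4U\prod_\varpi(1-a_\varpi)^{-1}(1-b_\varpi)^{-1}.
  \]

  A nonzero Gaussian integer is primitive exactly when it is divisible neither
  by $(1+i)^2$, nor by an inert prime, nor by both primes above a split prime.
  If $z=\epsilon\prod\varpi^{k_\varpi}$ is primitive, then
  $\hat z=\epsilon\prod\widehat{\varpi^{k_\varpi}}$ by Lemma~\ref{lem:defect}.
  The same lemma shows that, for $\varpi$ above a split prime,
  \[
    Y_\varpi:=\sum_{k\ge0}\bigl[\widehat{\varpi^k}\bigr]=
    \begin{cases}
      (1+a_\varpi)/(1-b_\varpi),&\varpi\ne2-i,\\
      a_\varpi+(1+[\varpi^3/5])/(1-b_\varpi),&\varpi=2-i.
    \end{cases}
  \]
  Hence $Z=U\prod_pZ_p$. Here $Z_2=1+[1+i]$, we have $Z_p=1$ for inert $p$, and
  $Z_p=Y_\varpi+Y_{\varpi'}-1$ if $p$ splits into $\varpi$ and $\varpi'$. Thus
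  $4Z=KW$ with
  \[
    K:=\prod_pK_p,\qquad K_p:=Z_p\prod_{\varpi\mid p}(1-a_\varpi)(1-b_\varpi).
  \]

  The denominators cancel, so each $K_p$ is a finite sum. The norm
  $\|\sum c(\xi)[\xi]\|:=\sum|c(\xi)|\,|\xi|^{-3/2}$ is submultiplicative, so
  $\|K\|<\infty$ will follow from $\|K_p\|\le1+O(p^{-3/2})$. For inert $p$ this
  bound is clear, since $K_p=(1-[p])^2$ if we take $\varpi=p$. For split
  $p\ne5$, we have
  \[
    Z_p=1+a_\varpi+b_\varpi+a_{\varpi'}+b_{\varpi'}
    +(\text{terms of higher degree}).
  \]
  So $K_p$ is a polynomial in these four symbols, independent of $p$, with
  constant term $1$ and no linear terms. Each symbol has norm $p^{-3/4}$, and
  the bound follows.

  Finally, substitute $|\xi|^{-2s}$ for $[\xi]$. For split $p$ this sends
  $Y_\varpi$ to $(1+x)/(1-x)$, with an extra summand $x$ when $\varpi=2-i$.
  Multiplying out gives \eqref{eq:Kp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
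  On each side of $4Z=KW$, add up the coefficients over the bounded set
  $\{h\le X\}$. All but four primitive $z$ are admissible, so
  \[
    8T(X)+O(1)=\sum_\xi c(\xi)M_\xi(X).
  \]
  Insert Lemma~\ref{lem:pairs}. By Lemma~\ref{lem:euler}, the main terms are
  absolutely summable and the errors add up to $O(X^{3/4})$. This proves the
  theorem, with
  \begin{equation}\label{eq:tau}
    \tau_1=\tfrac18\pi VK(1),\qquad
    \tau_0=\tfrac18\bigl(\pi VK'(1)+V'K(1)\bigr),
  \end{equation}
  where $K'(1)=-\sum c(\xi)|\xi|^{-2}\log|\xi|^2$ is the derivative of $K(s)$ at
  $s=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The sum over twists}
Put $X=H^{1/6}$. Lemma~\ref{lem:param} and the identity
$\mu^2(d)=\sum_{m^2\mid d}\mu(m)$ give
\begin{equation}\label{eq:N5}
  N_5(H)=2\sum_{d\ge1}\mu^2(d)\,T(X/d)=2\sum_{m\ge1}\mu(m)\,S(X/m^2),\qquad
  S(x):=\sum_{n\ge1}T(x/n).
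\end{equation}
We estimate $S(x)$ for $x\ge2$ by comparing it with an integral. Since $T$
vanishes on $(0,1)$, Theorem~\ref{thm:twist} gives
\begin{equation}\label{eq:integral}
  \int_1^\infty T(x/y)\dd y=x\int_1^x\frac{T(y)}{y^2}\dd y
  =x\bigl(\tfrac12\tau_1(\log x)^2+\tau_0\log x+J\bigr)+O(x^{3/4}),
\end{equation}
where $J:=\int_1^\infty(T(y)-\tau_1y\log y-\tau_0y)\,y^{-2}\dd y$.

Cut both the sum and the integral at $D=\lfloor x^{1/5}\rfloor$. As $T$ is
nondecreasing,
\begin{equation}\label{eq:tail}
  \Bigl|\sum_{n>D}T(x/n)-\int_D^\infty T(x/y)\dd y\Bigr|
  \le T(x/D)\ll x^{4/5}\log x.
\end{equation}
In the remaining range we apply Theorem~\ref{thm:twist}, whose error terms
contribute $O(x^{3/4}D^{1/4})=O(x^{4/5})$. For the main terms we use the
standard estimates
\[
  \sum_{n\le D}\frac{(\log n)^k}n-\int_1^D\frac{(\log y)^k}y\dd y
  =\gamma_k+O\Bigl(\frac{(\log2D)^k}D\Bigr)\qquad(k=0,1),
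\]
where $\gamma_0$ is Euler's constant and $\gamma_1$ is the first Stieltjes
constant. This yields
\begin{equation}\label{eq:head}
  \sum_{n\le D}T(x/n)-\int_1^DT(x/y)\dd y
  =x\bigl(\gamma_0(\tau_1\log x+\tau_0)-\gamma_1\tau_1\bigr)+O(x^{4/5}\log x).
\end{equation}
Combining \eqref{eq:integral}, \eqref{eq:tail}, and \eqref{eq:head}, we find
\begin{gather*}
  S(x)=xP(\log x)+O\bigl(x^{4/5}\log(x+2)\bigr),\\
  P(L):=\tfrac12\tau_1L^2+(\tau_0+\gamma_0\tau_1)L
  +J+\gamma_0\tau_0-\gamma_1\tau_1.
\end{gather*}
This estimate holds trivially for $0<x<2$ as well, because $S$ vanishes on
$(0,1)$. We may therefore insert it into every term of \eqref{eq:N5}. Since
$\sum m^{-8/5}$ converges, the total error is
$O(X^{4/5}\log(X+2))=O(H^{2/15}\log H)$. We obtain the formula of
Theorem~\ref{thm:main}, with constants defined by the polynomial identity
\begin{equation}\label{eq:constants}
  C_5L^2+C_5'L+C_5''=2\sum_{m\ge1}\frac{\mu(m)}{m^2}\,
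  P\Bigl(\frac L6-2\log m\Bigr).
\end{equation}
All implied constants above are effective, and the step functions $R$ and $T$
can be evaluated by finite enumeration. So the series and integrals entering
\eqref{eq:constants} can be computed to any prescribed accuracy.

\subsection{The leading constant}
By \eqref{eq:constants} and \eqref{eq:tau},
\begin{equation}\label{eq:C5}
  C_5=\frac{\tau_1}{36\,\zeta(2)}=\frac{V\,K(1)}{48\pi}.
\end{equation}
It remains to express $K(1)$ and $V$ in terms of $g_1$ and $V_5$.

By \eqref{eq:Kp}, the quotient $K_p(1)/(1-p^{-2})^2$ equals $2/3$ for $p=2$, and
$1$ for inert $p$. For split $p$ it equals $1-4/(p+1)^2$, with an extra factor
$11/10$ when $p=5$. Hence
\[
  K(1)=\frac23\cdot\frac{11}{10}\cdot\frac{36}{\pi^4}
  \prod_{p\equiv1\bmod4}\Bigl(1-\frac4{(p+1)^2}\Bigr)=\frac{11}{20}\,g_1.
\]

Next, $w=(-117+44i)/125$ has modulus $1$ and satisfies
\[
  -(75+150i)w=123+114i,\qquad-(2250+1125i)w=2502+261i.
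\]
So if $z=e^{i\theta}$ and $\vartheta=2\theta+\arg w$, then
\begin{align*}
  50F&=125-75\cos2\theta-150\sin2\theta
     =125+123\cos\vartheta+114\sin\vartheta,\\
  250G&=2500-2250\cos2\theta-1125\sin2\theta
     =2500+2502\cos\vartheta+261\sin\vartheta.
\end{align*}
It follows that
$\omega_5(\vartheta)^{-3}=10^6\cdot108\max(|F|^3,G^2)=(10\rho(\theta))^6$, and
therefore $V=10V_5$. Now \eqref{eq:C5} reads $C_5=\frac{11}{96\pi}V_5g_1$. This
completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}[Comparison with the earlier constant]\label{rem:discrepancy}
  The computation in \cite{AHPP} gives the same value after four corrections.
  We list them in the notation of that paper. They play no part in our proof.
  \begin{enumerate}
  \item In \cite[\S5.2]{AHPP}, the ratios $L(\psi_t,s)/L(\psi,s)$ for
    $t=1,5,25,125$ should have sum $1$. At $s=1/4$ the printed formulas give
    $\frac34,\frac25,\frac1{20},\frac1{20}$, and the last three are too large by
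    a factor of $2$. These ratios enter $C_5$ through the sum
    $\frac34+5\cdot\frac25+\frac{25}{20}+\frac{125}{20}=\frac{41}4$, which
    becomes $\frac{22}4$ once they are corrected.
  \item The factor $1/\sigma_0=4$ appears in the residue computed at the end of
    \cite[\S4.2]{AHPP}, but not in the statement of the main analytic lemma.
  \item The final sum in \cite[\S5.3]{AHPP} uses $\frac14G_{t,u}$, although
    isogenies correspond to the triples counted by $G_{t,u}$ itself. This loses
    a factor of $4$.
  \item The factor $4\zeta(s)/\zeta(2s)$ in the formulas for $G_{t,u}$ counts
    the sign of the twist twice. It should be $2\zeta(s)/\zeta(2s)$.
  \end{enumerate}
  Together these replace $41$ by $22\cdot4\cdot4/2=176$, and
  $176/1536=11/96$.
\end{remark}

\end{document}
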